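# Determinant and trace-IMM equivalence: deterministic reductions over every field, and hitting sets for the orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murthy, Nair and Saha proved that four problems are equivalent under randomized Turing reductions when the characteristic is zero or large: equivalence testing for the determinant, equivalence testing for trace-IMM, full matrix algebra isomorphism, and isomorphism to the matrix multiplication tensor. We prove this over every field, with one oracle call per reduction. We also show that, given univariate root finding, the determinant and trace-IMM problems are equivalent under deterministic polynomial-time Turing reductions. On inputs promised to lie in the orbit, we derandomize the one-call reductions in quasipolynomial time. For this we construct quasipolynomial-size hitting sets for the orbits of the determinant and of iterated matrix multiplication, in every characteristic.

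## 1. Introduction

### Problems and model

Let $\mathrm{Det}_w$ be the $w\times w$ symbolic determinant, with $w\ge2$. For $d\ge3$, let $\mathrm{TrIMM}_{w,d}$ be the trace of a product of $d$ symbolic $w\times w$ matrices, and let $\mathrm{IMM}_{w,d}$ be its $(1,1)$ entry. For the determinant put $d=w$, so that $d$ is always the degree. Write $n$ for the number of variables and $\mu=\min(w,d)$.

We consider the following problems over a field $F$.

* **DET** and **TRACE.** Let $g$ be $\mathrm{Det}_w$ or $\mathrm{TrIMM}_{w,d}$, respectively. Given a black box for $f$ of degree at most $d$, find $A\in \mathrm{GL}_n(F)$ with $f(x)=g(Ax)$, or report that none exists. The numbers $n$ and $d$ determine $w$.
* **MMTI.** The same problem for a trilinear form $f$ and $g=\mathrm{TrIMM}_{w,3}$, with $A$ block diagonal.
* **FMAI.** Given a basis of a matrix algebra, find an isomorphism to some $M_w(F)$, or report that none exists.
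* **PIT.** Decide whether a black-box polynomial with a given degree bound is zero.

Algorithms use field operations and, unless stated otherwise, may find the roots in $F$ of a univariate polynomial. This assumes less than [MNS], which uses univariate factoring. Root finding takes deterministic polynomial time over $\mathbb Q$ and over finite fields of polynomially bounded characteristic. It takes Las Vegas polynomial time over all finite fields.

Over a finite field, black boxes may be evaluated in extension fields, as is usual. We write $K$ for $F$, or for an extension with enough elements when $F$ is too small. As in [MNS], a query to DET or TRACE is a black box simulated by the reduction. Over $\mathbb Q$ and finite fields, our bounds hold in the bit model, with polynomial dependence on the bit length of the input and of the oracle answers.

### Best previous results

**Reductions.** Kayal [Kay] solved DET over $\mathbb C$ in randomized polynomial time using Lie algebras. Garg, Gupta, Kayal and Saha [GGKS] gave a randomized reduction from DET to FMAI, under restrictions on the size and characteristic of the field. Murthy, Nair and Saha [MNS] proved that DET, TRACE, FMAI and MMTI are equivalent under randomized polynomial-time Turing reductions if the characteristic is $0$ or exceeds $(w^2d)^5$. I know of no later improvement of that theorem.

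**Derandomization.** Over $\mathbb C$, Grochow [Gro] derandomized the steps of Kayal's algorithm that follow the computation of the Lie algebra. For general polynomials, that computation is as hard as PIT [KS]. Medini and Shpilka [MS] gave deterministic reconstruction, with root finding, for the orbit of the continuant, a trace of special $2\times2$ matrices.

**Hitting sets.** Saha and Thankey [ST] asked for efficient hitting sets for the orbits of Det and IMM. Their construction, and its improvement by Bhargava and Ghosh [BG], is quasipolynomial for IMM of constant width. The exponent in these bounds grows polynomially with $w$. The recent hitting sets of [BLMSSS] work in characteristic zero and have size polynomial in the dimension of the space of partial derivatives. For $\mathrm{Det}_w$ that dimension is $\binom{2w}{w}$. I know of no earlier subexponential construction for the orbit of the determinant.

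### New results

**Theorem 1.** Let $F$ be any field.

**(a)** DET and TRACE are equivalent under *deterministic* polynomial-time Turing reductions. Each is equivalent to FMAI and PIT taken together.

**(b)** FMAI and MMTI reduce to each other, and to DET and TRACE, in deterministic polynomial time with one oracle call and no root finding.

**(c)** DET and TRACE reduce to each of DET, TRACE, FMAI and MMTI in randomized polynomial time with one oracle call.

**(d)** If the input is promised to lie in the orbit, the reductions in (c) need only $O(\log n\log\mu)$ random bits. They can also be made deterministic with running time $\mathrm{poly}(n)\,w^{O(\log\mu)}$. In both versions the oracle is called only on a yes-instance.

Over $\mathbb F_q$ of characteristic $p$, Rónyai [Rón] solves FMAI in Las Vegas polynomial time, and deterministically in time polynomial in $p$ and the input size. This gives the following.

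**Corollary.** Over every finite field, including $\mathbb F_2$, DET and TRACE are solvable in randomized polynomial time. Polynomials in either orbit can be reconstructed deterministically, with no oracle, in time $\mathrm{poly}(n,p,\log q)\,w^{O(\log\mu)}$.

Theorem 1 rests on two results.

**Theorem 2 (hitting sets).** Let $g$ be $\mathrm{Det}_w$, $\mathrm{TrIMM}_{w,d}$ or $\mathrm{IMM}_{w,d}$, over any field. In deterministic time $\mathrm{poly}(n)\,w^{O(\log\mu)}$ one can list a set $H\subset K^n$ with the following property. Every $n$-variate polynomial $g(Ax+b)$, with $A$ of full row rank, is nonzero at some point of $H$.

Alternatively, in polynomial time with $O(\log n\log\mu)$ random bits, one can list a set that hits each fixed such polynomial with probability at least $1-1/n$.

**Theorem 3 (one nonzero value suffices).** Suppose $f$ is equivalent over $F$ to $\mathrm{Det}_w$ or $\mathrm{TrIMM}_{w,d}$. Given any $\theta\in K^n$ with $f(\theta)\ne0$, an equivalence over $F$ can be found in deterministic polynomial time with one call to FMAI.

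The main step toward Theorem 2 is Lemma 4. It gives an explicit curve of polynomial degree along which a matrix of independent linear forms keeps at least half its rank. The lemma is modelled on the Waldschmidt–Masser half-rank theorem for matrices of logarithms [Wal], and its proof follows the Siegel–Shidlovsky pattern. Truncated logarithms and Wronskian estimates were recently used for identity testing in [BLMSSS], which credits Moura and notes a parallel result of OpenAI. We use $q$-analogues of logarithms, which work in every characteristic. Our auxiliary determinant has size at most $2w$, although the space of partial derivatives is exponentially large.

## 2. A curve that keeps half the rank

Let $\Omega$ be a field and let $\gamma\in\Omega^\times$ not be a root of unity. Let $\alpha_1,\dots,\alpha_N\in\Omega^\times$ satisfy $\alpha_i/\alpha_j\notin\gamma^{\mathbb Z}$ for $i\ne j$. Define

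$$G_i(t)=\sum_{j=1}^{M-1}\frac{(\alpha_it)^j}{\gamma^j-1}.$$

Let $\sigma$ be the substitution $t\mapsto\gamma t$. In $\Omega[[t]]$ we have

$$\sigma G_i-G_i\equiv\frac{\alpha_it}{1-\alpha_it}\pmod{t^M}.\tag{1}$$

**Lemma 4.** Let $A_1,\dots,A_N\in M_m(\Omega)$ satisfy $\dim\sum_iA_iU\ge\dim U$ for every subspace $U\subseteq\Omega^m$. If $M\ge2Nm^2$, then $X=\sum_iG_i(t)A_i$ has rank at least $m/2$ over $\Omega(t)$.

The hypothesis holds in particular when the $A_i$ span $M_m(\Omega)$.

*Proof.* Suppose that $X$ has rank $r\le(m-1)/2$.

*Step 1: an approximate kernel vector.* By the Smith form over $\Omega[[t]]$, the $\Omega$-linear map $p\mapsto Xp\bmod t^M$ has image of dimension at most $rM$. Put $D=\lfloor rM/m\rfloor$, so that $m(D+1)>rM$. Then there is a nonzero $p\in\Omega[t]^m$ with

$$Xp\equiv0\pmod{t^M},\qquad \deg p\le D\le\frac M2-\frac M{2m}.\tag{2}$$

*Step 2: its shifts.* Put

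$$R=\sum_i\frac{\alpha_it}{1-\alpha_it}A_i,\qquad R_j=\sum_{l=0}^{j-1}\sigma^lR,\qquad p_j=\sigma^jp,\qquad q_j=R_jp_j.$$

By (1), $\sigma^jX\equiv X+R_j \pmod{t^M}$. Applying $\sigma^j$ to (2) gives

$$Xp_j+q_j\equiv0\pmod{t^M}.\tag{3}$$

The $\sigma$-semilinear map $\Phi(u,v)=(\sigma u,\ \sigma v+R\,\sigma u)$ on $\Omega(t)^{2m}$ sends $z_j=(p_j,q_j)$ to $z_{j+1}$. Let $\rho$ be the first index for which $z_\rho$ lies in the $\Omega(t)$-span $W$ of $z_0,\dots,z_{\rho-1}$. Then $1\le\rho=\dim W\le2m$ and $\Phi W\subseteq W$.

Let $P$ be the projection of $W$ onto the first $m$ coordinates, and let $Q=\{v:(0,v)\in W\}$. Write $a=\dim P$ and $b=\dim Q$, so that $a+b=\rho$.

*Step 3: $b\ge a$.* Both $P$ and $Q$ are stable under $\sigma$. By uniqueness, their reduced echelon bases are fixed by $\sigma$. A rational function fixed by $\sigma$ is constant, as its Laurent expansion shows. Thus $P$ and $Q$ are spanned by subspaces $P_0,Q_0\subseteq\Omega^m$.

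Take $u\in P_0$ and choose $v$ with $(u,v)\in W$. Subtracting $(u,v)$ from $\Phi(u,v)$ shows that $\sigma v-v+Ru\in Q$. Let $\lambda$ be a linear form on $\Omega^m$ that vanishes on $Q_0$, and put $h=\lambda v\in\Omega(t)$. Then

$$h-\sigma h=\sum_i(\lambda A_iu)\frac{\alpha_it}{1-\alpha_it}.\tag{4}$$

Fix $i$ and consider the distinct points $\xi_j=\gamma^j/\alpha_i$, for $j\in\mathbb Z$. Among them, the right side of (4) can have a pole only at $\xi_0$. It has one exactly when $\lambda A_iu\ne0$.

Suppose $h$ has poles among these points, with least index $j_0$ and greatest index $j_1$. Then $h-\sigma h$ has poles at both $\xi_{j_0-1}$ and $\xi_{j_1}$, a contradiction. So $h$ has no such poles, and neither does $h-\sigma h$. Hence $\lambda A_iu=0$.

We conclude that $A_iP_0\subseteq Q_0$ for every $i$. The hypothesis gives $b\ge a$, that is, $b\ge\rho/2$.

*Step 4: order versus degree.* Let $Z$ be the $2m\times\rho$ matrix with columns $z_0,\dots,z_{\rho-1}$, and put

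$$Z'=\begin{pmatrix}I&0\\X&I\end{pmatrix}Z.$$

The top $m$ rows of $Z'$ have rank $a$. A nonzero $\rho\times\rho$ minor of $Z'$ therefore uses at least $b$ bottom rows, and by (3) it is divisible by $t^{bM}$. By Cauchy–Binet, every $\rho\times\rho$ minor of $Z$ is also divisible by $t^{bM}$ in $\Omega[[t]]$. Choose a nonzero one, $\Delta$.

Let $h_j=\prod_{l=0}^{j-1}\prod_i(1-\alpha_i\gamma^lt)$. The vector $h_jz_j$ is polynomial, of degree at most $D+Nj$. Thus $\Delta\prod_{j<\rho}h_j$ is a nonzero polynomial of degree at most $\rho D+N\rho(\rho-1)/2$, and it is divisible by $t^{bM}$. Dividing by $\rho$ and using (2), we get

$$\frac M2\le D+\frac{N(\rho-1)}2<\frac M2-\frac M{2m}+Nm.$$

This says $M<2Nm^2$, a contradiction. ∎

## 3. Proof of Theorem 2

Take $N=w^2$ and $M=2w^4$. Let $\alpha,\gamma$ be indeterminates and put $\alpha_i=\alpha^i$. Clearing denominators gives

$$\widehat G_i(t)=G_i(t)\prod_{j=1}^{M-1}(\gamma^j-1)\in\mathbb Z[\alpha,\gamma,t],$$

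of degree $O(w^8)$. Put $s=\lfloor\log_2\mu\rfloor+1$. With new variables $y_l,t_l$, define

$$\Gamma_i=\sum_{l=1}^s y_l\,\widehat G_i(t_l),\qquad 1\le i\le N.$$

**Lemma 5.** Let $F'$ be any field, let $A_1,\dots,A_N$ span $M_w(F')$, and let $C\in M_w(F')$. Then $C+\sum_i\Gamma_iA_i$ has corank at most $w/2^s$.

*Proof.* Let $Y_l$ be this matrix with only the first $l$ summands of each $\Gamma_i$ kept. It is defined over $\Omega=F'(\alpha,\gamma,y_1,t_1,\dots,y_l,t_l)$. Let $m$ be its corank. It suffices to show that $Y_{l+1}$ has corank at most $m/2$. This is clear if $m=0$.

Otherwise, change bases on both sides over $\Omega$ so that $Y_l=\mathrm{diag}(I_{w-m},0)$. The lower right $m\times m$ blocks $A_i'$ of the $A_i$ span $M_m(\Omega)$. By Lemma 4, $\sum_i\widehat G_i(t_{l+1})A_i'$ has a nonzero minor $\delta$ of size $r\ge m/2$.

Adjoin the first $w-m$ rows and columns to this minor. The resulting minor of $Y_{l+1}$ is $y_{l+1}^r\delta$ plus terms of higher degree in $y_{l+1}$. It is nonzero, so the corank is at most $m-r$. ∎

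**Passing to $n$ variables.** We use the Gabizon–Raz rank extractor [GR], the $n\times N$ matrix $\Lambda(z)=(z^{ij})$. If $B\in F^{N\times n}$ has rank $N$, then $B\Lambda(z)$ is invertible over $F(z)$. Indeed, row-reduce $B$ so that its rows end in columns $i_1<\dots<i_N$. Entry $(k,j)$ of the product has degree $i_kj$. By the rearrangement inequality, the diagonal is the unique term of highest degree in the determinant.

Put $\mathcal G=\Lambda(z)\Gamma$, and let $X:F^n\to M_w(F)$ be any surjective affine map. By Lemma 5 with $F'=F(z)$, the matrix $X(\mathcal G)$ has a nonzero minor $\delta_X$ of size $w-\lfloor w/2^s\rfloor$. This minor has degree at most $nw^3$ in $z$. Its degree in the other $2s+2$ variables is less than an explicit bound $L=O(w^9)$.

**Specializing the variables.** We need values at which up to $d$ such minors are simultaneously nonzero.

* For the deterministic construction, replace the variables other than $z$ by $u,u^L,u^{L^2},\dots$. Each minor stays nonzero. Their product has degree at most $dnw^3$ in $z$ and less than $dL^{2s+2}$ in $u$. A grid of size $\mathrm{poly}(n)\,w^{O(s)}$ therefore contains a suitable pair $(z,u)$.
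* For the randomized construction, choose all $2s+3$ variables from a set of size $\mathrm{poly}(n)$. By Schwartz–Zippel, $O(s\log n)$ bits give error probability at most $1/n$.

Let $\theta\in K^n$ be the value of $\mathcal G$ at a suitable specialization.

**The determinant.** Here $f=\det X$ with $X$ surjective and affine. Since $2^s>w$, we have $\delta_X=f(\mathcal G)$, so $f(\theta)\ne0$.

**Matrix products.** Here $f=\mathrm{tr}(X_1\cdots X_d)$, and the linear parts of all the entries are independent. For IMM, $X_1$ is a row and $X_d$ is a column. Use the minors belonging to $X_2,\dots,X_{d-1}$.

At $\theta$, the coranks of these matrices sum to at most $(d-2)\lfloor w/2^s\rfloor$. This is less than $w$, because $2^s>\min(w,d)$. Hence $P=X_2(\theta)\cdots X_{d-1}(\theta)$ is nonzero.

Along the directions that fix $X_2,\dots,X_{d-1}$, the polynomial $f(\theta+x)$ equals $\mathrm{tr}(X_1PX_d)$, whose quadratic part is nonzero. So $f(\theta+x)$ contains a monomial of degree two. Fix any set of $d+1$ scalars. Then $f$ is nonzero at some point obtained by adding scalars from this set to two coordinates of $\theta$. Listing all such points multiplies the size by $\mathrm{poly}(n)$. ∎

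## 4. Proof of Theorem 3

We follow Kayal's Lie algebra approach [Kay]. The new point is that a Taylor expansion of bounded order, at any point where $f$ is nonzero, contains the Lie-algebraic information we need. This holds in every characteristic.

### 4.1 Three tools

**Taylor coefficients.** For a linear map $T$, put $D_Tf=\sum_i(Tx)_i\,\partial f/\partial x_i$. A polynomial *vanishes to order $c$ at $\theta$* if its expansion in $x-\theta$ has no terms of degree less than $c$.

For fixed $c$, we can compute all Taylor coefficients of $f$ at $\theta$ of degree at most $c$ in deterministic polynomial time. To do so, let at most $c$ coordinates vary and interpolate. Thus the condition that $D_Tf$ vanishes to order $c$ at $\theta$ is an explicit linear system in $T$.

**Descent.** If a subspace of $K^m$ is spanned by vectors over $F$, its reduced echelon basis is over $F$. Computing such a subspace over $K$ therefore also computes it over $F$.

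**Invertible elements.** Write $L_a$ and $R_a$ for left and right multiplication by $a$ on $M_w$. Put $\mathcal L=\{L_a\}$ and $\mathcal R=\{R_a\}$.

**Lemma 6.** Suppose a space $V$ is identified with $M_w(F)$ by an unknown linear isomorphism, and $\mathcal L\subset\mathrm{End}(V)$ is known. In deterministic polynomial time we can find $u\in V$ that is invertible as a matrix.

*Proof.* Since $\dim\mathcal Lv=w\cdot\mathrm{rank}\,v$, we can compute ranks. Start at $v=0$. We show how to increase a rank $r<w$.

Suppose $|F|>w$. In bases where $v=\mathrm{diag}(I_r,0)$, some basis vector $b$ of $V$ has a nonzero lower right block. Some minor of $v+cb$ of size $r+1$ is then a nonzero polynomial in $c$, of degree at most $w$. Try every $b$ and $w+1$ values of $c$.

For smaller fields we use idempotents, in the spirit of [CIK]. The left ideal $J=\{\ell\in\mathcal L:\ell v=0\}$ is nonzero and is generated by an idempotent. By linear algebra, find $\pi\in J$ with $\ell\pi=\ell$ for all $\ell\in J$. Then $\pi^2=\pi\ne0$. Since $\mathcal L\pi\mathcal L=\mathcal L$ and $\mathcal Lv\ne V$, some basis vector $b$ has $\pi b\notin\mathcal Lv$. Now $\mathcal L(v+\pi b)$ contains $\pi(v+\pi b)=\pi b$, and hence also $v$. So $v+\pi b$ has larger rank. ∎

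### 4.2 The determinant

Let $f=\det X(x)$, and identify $F^n$ with $M_w$ through the unknown isomorphism $X$.

**Lemma 7.** Let $f(\theta)\ne0$. The maps $T$ for which $D_Tf-\lambda f$ vanishes to order $4$ at $\theta$, for some scalar $\lambda$, form exactly the space $S=\mathcal L+\mathcal R$.

*Proof.* Work over $K$. For $T=L_a+R_b$ we have $D_Tf=(\mathrm{tr}\,a+\mathrm{tr}\,b)f$.

For the converse, replace $X$ by $X(\theta)^{-1}X$. This rescales $f$, preserves $S$, and makes $\theta=I$. After subtracting $L_{T(I)}$, we may assume $T(I)=0$, which forces $\lambda=0$. At $x=I-y$,

$$\frac{D_Tf}{f}=\mathrm{tr}(x^{-1}\,Tx)=-\sum_{j\ge0}\mathrm{tr}(y^j\,Ty).$$

So $\mathrm{tr}(y\,Ty)$ and $\mathrm{tr}(y^2\,Ty)$ are zero polynomials. Write $y\circ z=yz+zy$. Differentiating both in the direction $z$ gives

$$\mathrm{tr}(z\,Ty)+\mathrm{tr}(y\,Tz)=0,\qquad \mathrm{tr}((y\circ z)\,Ty)+\mathrm{tr}(y^2\,Tz)=0.$$

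The first identity turns $\mathrm{tr}(y^2\,Tz)$ into $-\mathrm{tr}(z\,T(y^2))$. The trace pairing is nondegenerate in every characteristic, so

$$T(y^2)=y\circ Ty,\qquad\text{and hence}\qquad T(y\circ z)=y\circ Tz+z\circ Ty.$$

It remains to show that such a Jordan derivation is inner. This is classical (Jacobson and Rickart), and we give a proof that includes characteristic two.

Let $e_i=E_{ii}$. The identity $Te_i=e_i\circ Te_i$ shows that $Te_i$ is supported on positions with exactly one index equal to $i$. For $i\ne j$, the relation $e_i\circ e_j=0$ gives $(Te_i)_{ij}=-(Te_j)_{ij}$. Put $c_{ij}=(Te_j)_{ij}$. Then $Te_j=ce_j-e_jc$ for all $j$. After subtracting the derivation $L_c-R_c$, we may assume that all $Te_j=0$.

For $i\ne j$ we now have $TE_{ij}=e_i\circ TE_{ij}=e_j\circ TE_{ij}$. Therefore $TE_{ij}=a_{ij}E_{ij}+b_{ij}E_{ji}$. Three further relations determine the coefficients:

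* $E_{ij}^2=0$ gives $b_{ij}=0$.
* $E_{ij}\circ E_{ji}=e_i+e_j$ gives $a_{ji}=-a_{ij}$.
* $E_{ij}\circ E_{jk}=E_{ik}$, for distinct $i,j,k$, gives $a_{ik}=a_{ij}+a_{jk}$.

Thus $T=L_h-R_h$ with $h=\mathrm{diag}(0,a_{21},\dots,a_{w1})$. ∎

**Lemma 8.** The space $S$ determines the unordered pair $\{\mathcal L,\mathcal R\}$. The pair can be computed by linear algebra and one quadratic equation.

*Proof.* Identify $\mathrm{End}(M_w)$ with $M_w\otimes M_w$ by $L_aR_b\leftrightarrow a\otimes b$. Put $\bar M=M_w/FI$, which has dimension at least three. Then

$$\bar S:=S/(F\cdot\mathrm{id})=\bar M\oplus\bar M,\qquad \mathrm{End}(M_w)/S=\bar M\otimes\bar M.$$

Composition induces a computable bilinear map $\bar S\times\bar S\to\mathrm{End}(M_w)/S$, namely

$$(a,b)*(a',b')=a\otimes b'+a'\otimes b.$$

Solve the linear system for pairs $\eta,\zeta\in\mathrm{End}(\bar S)$ such that $\eta(v)*v'=v*\zeta(v')$ for all $v,v'$.

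First take $v=(a,0)$ and $v'=(a',0)$, with $a,a'$ independent. If $b,b'$ are the second components of $\eta v$ and $\zeta v'$, the equation reads $a'\otimes b=a\otimes b'$. So $b=b'=0$. By this and the symmetric argument, $\eta$ and $\zeta$ preserve both summands.

Next take $v=(a,0)$ and $v'=(0,b)$. This gives $\eta(a)\otimes b=a\otimes\zeta(b)$, so $\eta$ is a scalar on the first summand. Similarly it is a scalar on the second. Every pair of scalars occurs, with $\zeta$ given by the same scalars interchanged.

Choose a solution with $\eta$ nonscalar. Its minimal polynomial is quadratic, with distinct roots in $F$. The preimages in $S$ of its two eigenspaces are $\mathcal L$ and $\mathcal R$. ∎

**The algorithm.**

1. Compute $S$ by Lemma 7 and descend it to $F$.
2. Choose one of the two algebras from Lemma 8. Transposing $X$ if necessary, we may assume it is $\mathcal L$.
3. Call FMAI to get an isomorphism $\varphi:\mathcal L\to M_w(F)$.
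4. Find $u$ by Lemma 6, and define the linear isomorphism $Y$ by $Y(\ell u)=\varphi(\ell)$ for $\ell\in\mathcal L$.

By Skolem–Noether, $\varphi(L_a)=CaC^{-1}$ for some invertible $C$. Hence $Y(x)=CX(x)X(u)^{-1}C^{-1}$ and $\det Y=f/f(u)$. Multiplying the first row of $Y$ by $f(u)$ gives the required equivalence.

### 4.3 The trace

Let $f=\mathrm{tr}(X_1\cdots X_d)$. Write $F^n=V_1\oplus\dots\oplus V_d$, where $X_k$ identifies the block $V_k$ with $M_w$ and vanishes on the other blocks. Indices are taken modulo $d$. Write $x_k$ for the $k$th matrix component of $x$, and $\Pi_k$ for the projection onto $V_k$.

Let $\beta_k(a)$ act as $R_a$ on $V_k$, as $-L_a$ on $V_{k+1}$, and as zero on the other blocks. Put $\mathcal B_k=\{\beta_k(a):a\in M_w\}$. Over $K$, define the computable space

$$\mathfrak g=\{T: D_Tf\text{ vanishes to order }8\text{ at }\theta\}.$$

It contains each $\mathcal B_k$ and each $\Pi_k-\Pi_l$, since $D_Tf=0$ for these maps.

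**Lemma 9.** Let $f(\theta)\ne0$.

1. Every $T\in\mathfrak g$ preserves every block.
2. For $k\ne l$, let $\mathfrak g_{kl}$ consist of the elements of $\mathfrak g$ that vanish on all blocks other than $V_k$ and $V_l$. Then $\mathfrak g_{k,k+1}=\mathcal B_k$. If $k,l$ are not cyclically adjacent, $\mathfrak g_{kl}$ is spanned by $\Pi_k-\Pi_l$.
3. The maps commuting with all of $\mathfrak g$ form the span of $\Pi_1,\dots,\Pi_d$.

*Proof.* Fix $k\ne l$ and write

$$f=\mathrm{tr}(x_kPx_lQ),\qquad P=x_{k+1}\cdots x_{l-1},\qquad Q=x_{l+1}\cdots x_{k-1}.$$

An empty product is $I$. Since $d\ge3$, at least one of $P,Q$ is nonempty. To *restrict* a polynomial, set $x_j=\theta_j$ for all $j\notin\{k-1,k,k+1,l-1,l,l+1\}$.

After restriction, a nonempty $P$ or $Q$ is either one free matrix or has the form $xCx'$ with $x,x'$ free. Here $C$ is a possibly empty product of consecutive $\theta_j$, and $C\ne0$ because $f(\theta)\ne0$. In both cases the values of the product span $M_w$. Also, $P$, $Q$, $x_k$ and $x_l$ use disjoint variables. So in a restricted identity that is linear in each of $P$ and $Q$, we may replace each nonempty product by an arbitrary matrix.

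(1) Let $T_{ij}:V_j\to V_i$ be the blocks of $T$. Then $D_Tf=\sum_{i,j}f_{ij}$, where $f_{ij}$ is $f$ with $x_i$ replaced by $T_{ij}x_j$.

Expand in $y=x-\theta$ and keep the terms of degree two in $y_l$. They form $\sum_{i\ne l}f_{il}$, with $x_l$ replaced by $y_l$. This polynomial still vanishes to order $8$ at $y=0$.

Apply the operator $1-\sum_\xi\xi\,\partial/\partial\xi$, where $\xi$ runs over the entries of $x_k$. It fixes the term $f_{kl}$, which does not involve $x_k$. It kills the other terms, which are homogeneous linear in $x_k$. It lowers the order of vanishing by at most one. Thus

$$\mathrm{tr}\big((T_{kl}y_l)\,P\,y_l\,Q\big)$$

vanishes to order $7$. Its restriction has degree at most $6$, so the restriction is zero.

If $Q$ is nonempty, take $P=I$ and $Q$ arbitrary to get $(T_{kl}y_l)y_l=0$. Otherwise take $P$ arbitrary to get $y_l(T_{kl}y_l)=0$. The generic matrix $y_l$ is invertible, so $T_{kl}=0$.

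(2) Let $T\in\mathfrak g_{kl}$. Interchanging $k$ and $l$ if necessary, assume $Q$ is nonempty. The restriction of $D_Tf$ has degree at most $6$, so it is zero. Hence

$$(T_{kk}x_k)Px_l+x_kP(T_{ll}x_l)=0.$$

Set $P=I$, and then set $x_l=I$ or $x_k=I$. This gives $T_{kk}=R_a$ and $T_{ll}=-L_a$ for a single matrix $a$, which settles the adjacent case. If $P$ is nonempty too, then $aP=Pa$ for every matrix $P$, so $a$ is scalar.

(3) By (1), the $\Pi_k$ commute with $\mathfrak g$. Since $d\ge3$, the product $\beta_{k-1}(a)\beta_k(b)$ is $-L_aR_b$ on $V_k$ and zero on the other blocks. These products span $\bigoplus_k\mathrm{End}(V_k)$, whose commutant is the span of the $\Pi_k$. ∎

**The algorithm.**

1. Compute $\mathfrak g$ and its commutant, and descend the commutant to $F$. The common eigenspaces of a basis of the commutant are the blocks. Find them by root finding.
2. Compute the spaces $\mathfrak g_{kl}$ and descend them to $F$. Their dimensions show which blocks are adjacent. Number the blocks around this cycle.
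3. Restrict $\mathcal B_{k-1}$ to $V_k$ to get the left multiplication algebra $\mathcal L_k$. Use Lemma 6 to find an invertible $u_k\in V_k$ for each $k<d$.
4. Call FMAI once to get an isomorphism $\varphi:\mathcal L_1\to M_w(F)$.

The numbering in step 2 is correct up to rotation and reflection. The trace is invariant under rotation, and $f=\mathrm{tr}(X_d^T\cdots X_1^T)$. We may therefore assume that the unknown representation agrees with our numbering.

We may also replace every $X_k$ by $C_kX_kC_{k+1}^{-1}$, for invertible matrices $C_k$. By Skolem–Noether, we can choose $C_1$ so that $\varphi(L_a)=a$ in the new coordinates. Then take $C_{k+1}=C_kX_k(u_k)$ for $k<d$. The new representation has $X_k(u_k)=I$ for $k<d$, and so it satisfies

$$\begin{aligned}
X_1(\ell u_1)&=\varphi(\ell) &&(\ell\in\mathcal L_1),\\
X_{k+1}(\beta u_{k+1})&=-X_k(\beta u_k)&&(\beta\in\mathcal B_k,\ 1\le k\le d-2),\\
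\mathrm{tr}\big(X_1(v)X_d(v')\big)&=f(v+u_2+\dots+u_{d-1}+v')&&(v\in V_1,\ v'\in V_d).
\end{aligned}$$

These linear equations determine $X_1,\dots,X_d$ in turn. Solving them gives the required equivalence.

### 4.4 Bit lengths over $\mathbb Q$

Apart from three loops, both algorithms consist of a bounded number of stages of interpolation, linear algebra and root finding. The loops also keep bit lengths polynomial:

* In Lemma 6, take $c\in\{0,\dots,w\}$. The coordinates of $v$ in the given basis are then integers of size at most $w^2$.
* When common eigenspaces are computed, each intermediate space is an intersection of eigenspaces of the original matrices.
* The passage from $X_1$ to $X_{d-1}$ multiplies fewer than $d$ matrices, each computed beforehand and of polynomial bit length.

This proves Theorem 3. ∎

## 5. Proof of Theorem 1

On an input outside the orbit, we abort the algorithms of Section 4 whenever a step cannot be carried out. We check closure under multiplication before calling FMAI. The time bounds then hold on all inputs, and any candidate answer is verified as described below.

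### Part (b)

**MMTI to FMAI.** Read off the $w^6$ coefficients of $f$, and reject if all are zero. A nonzero coefficient gives a point $\theta$ with $f(\theta)\ne0$. The blocks and their order are known, so Section 4.3 needs no root finding and returns a block-diagonal map. Verify it by comparing coefficients.

**FMAI to the other problems.** Let $\mathcal A$ be the input algebra. Check that $\dim\mathcal A=w^2$ for some $w$, that $\mathcal A$ has an identity, and that the maps $x\mapsto axb$ span $\mathrm{End}(\mathcal A)$. These conditions say that $\mathcal A$ is central simple. Reject if they fail. The case $w=1$ is trivial.

Over an algebraic closure, $\mathcal A$ becomes $M_w$. We make one of two queries.

* For TRACE (with any chosen $d\ge3$) or MMTI, compute a nonzero linear form $\tau$ on $\mathcal A$ that vanishes on commutators. It is a multiple of the reduced trace. Query $f=\tau(x_1\cdots x_d)$ on $\mathcal A^d$.
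* For DET, query the reduced norm $f$ of $\mathcal A$. To evaluate it at $x$, compute the invariant factors of left multiplication by $x$. They are the invariant factors of the $w\times w$ matrix $x$, each repeated $w$ times. The product of every $w$th one is the characteristic polynomial of $x$, which gives $f(x)$.

Suppose $\mathcal A\cong M_w(F)$. Then the query is a yes-instance, and the oracle returns matrix coordinates for $f$.

For the determinant, Lemmas 7 and 8 show that the pair $\{\mathcal L,\mathcal R\}$ depends only on $f$. For the trace, Lemma 9 shows the same for the blocks and for the pair of multiplication algebras on each block. So in the returned coordinates, $\mathcal A$ (or its first copy) is a matrix block. The left action of $\mathcal A$ on this block is the full algebra of left multiplications or of right multiplications.

Let $v\in\mathcal A$ be the element whose returned matrix is $E_{11}$. In either case $\dim\mathcal Av=w$. The action of $\mathcal A$ on $\mathcal Av$ gives a unital homomorphism $\mathcal A\to M_w(F)$. It is an isomorphism, by simplicity and equality of dimensions.

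If the oracle rejects, or if this procedure does not yield a left ideal of dimension $w$, then $\mathcal A\not\cong M_w(F)$ and we reject. Composing the reductions proves (b).

### Parts (c) and (d)

For (c), choose $\theta$ at random, apply Theorem 3, and verify the answer by Schwartz–Zippel. By (b), the single FMAI call can be replaced by a single call to any of the other three problems.

For (d), find $\theta$ with either construction in Theorem 2. Under the promise, no verification is needed, and the oracle query is a yes-instance.

### Part (a)

**FMAI and PIT reduce to DET and to TRACE.** For FMAI this is part (b). For PIT, let $h$ have $m$ variables and degree at most $\delta$. Choose $e>\max(m,\delta,2)$. The polynomial $\mathrm{Det}_e+h$ is equivalent to $\mathrm{Det}_e$ exactly when $h=0$, because otherwise it is not homogeneous. The same holds for $\mathrm{TrIMM}_{2,e}+h$.

**DET and TRACE reduce to FMAI and PIT.** Reject if $f=0$. Otherwise, let $z$ be a new variable. Replace the variables of $f$ one at a time by members of $\{1,z,\dots,z^d\}$, using PIT to keep the polynomial nonzero. A suitable choice exists because the degree in each original variable is at most $d$. All these queries are over $F$ and have degree at most $d^2$.

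The result is a nonzero univariate polynomial in $z$. Trying $d^2+1$ values in $K$ gives a point $\theta$ with $f(\theta)\ne0$. Apply Theorem 3, and verify its answer with one more PIT call. ∎

## 6. What remains open

Part (a) uses the ability of the DET and TRACE oracles to reject inputs, which lets them test identities. Part (d) does not use this ability, but its deterministic running time is quasipolynomial in general. It is polynomial when $d$ is bounded or $w\le2^{O(\sqrt{\log n})}$.

By Theorem 3, explicit polynomial-size hitting sets for the two orbits would make (d) polynomial in all cases. Some hitting set is also necessary when $|F|>2$. The polynomials $f$ and $cf$ lie in the same orbit for $c\ne0$, so a reconstruction algorithm must see a nonzero value. Whether Theorem 2 can be improved to polynomial size remains open.
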